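\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{DZ}{Theorem (Du--Zhang)}

\def\R{\mathbb R}
\def\S{\mathbb S}
\def\e{\varepsilon}

\begin{document}

\title{The multilinear spherical maximal function with a fractal set of radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq3$ we find, up to the boundary, all $L^{p_1}\times\dots\times L^{p_m}\to L^p$ bounds with H\"older scaling for the multilinear spherical maximal function whose radii lie in a regular set of dimension $\beta$. The answer is not the one suggested by the linear theory, and is governed by the Schr\"odinger maximal function. The bounds rest on the fractal $L^2$ estimate of Du and Zhang, and the matching counterexamples are arithmetic.
\end{abstract}
\maketitle

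\section*{Introduction}

By the theorems of Stein \cite{S} and Bourgain \cite{B86}, the spherical means $A_tf$ of a function $f\in L^p(\R^n)$, $n\geq2$, obey a maximal inequality, and so differentiate $f$, when $p>\frac n{n-1}$. The restriction on $p$ comes from the freedom to choose the radius, and it weakens when the radii are confined to a thin set $E\subset(0,\infty)$. Seeger, Wainger and Wright \cite{SWW} showed that the critical exponent of $\sup_{t\in E}|A_tf|$ is $1+\frac\beta{n-1}$, where $\beta$ is a dilation invariant Minkowski dimension of $E$.

We study the $m$-linear form of this problem, $m\geq2$. Let
\[
S_t(f_1,\dots,f_m)(x)=\int_{\S^{mn-1}}\prod_{j=1}^mf_j(x-ty^j)\,d\sigma(y^1,\dots,y^m),
\]
where $\sigma$ is the normalized surface measure, and let
\[
S^m_E(f_1,\dots,f_m)=\sup_{t\in E}S_t(|f_1|,\dots,|f_m|).
\]
We ask when
\begin{equation}\label{main}
\|S^m_E(f_1,\dots,f_m)\|_{L^p(\R^n)}\leq C\prod_{j=1}^m\|f_j\|_{L^{p_j}(\R^n)},\qquad \frac1p=\sum_{j=1}^m\frac1{p_j},
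\end{equation}
holds for all Schwartz functions. It is convenient to write
\[
\theta_j=1-\frac1{p_j},\qquad\Theta=\theta_1+\dots+\theta_m,\qquad\theta_*=\max_j\theta_j .
\]

The full operator, $E=(0,\infty)$, was introduced for $m=2$ in \cite{GGIPS}. For $n\geq2$ and $1<p_j\leq\infty$ it satisfies \eqref{main} exactly when $\Theta>1/n$, as shown by Jeong and Lee \cite{JL} for $m=2$ and by Dosidis \cite{D} for all $m$. Dosidis and Ramos \cite{DR} completed the picture by finding the range on the line; see also Christ and Zhou \cite{CZ}. At the other extreme, the lacunary bilinear operator is bounded for all $p_1,p_2>1$ \cite{CZ,BF}.

The sets in between were studied, for $m=2$, by Borges, Foster and Ou \cite{BFO} and by Choudhary, Shen and Shrivastava \cite{CSS}; see the survey \cite{Bor}. If all but one of the functions are placed in $L^1$, an essentially linear problem remains, and \cite{SWW} together with interpolation points to the range
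\begin{equation}\label{linear}
\Theta>\frac\beta{n-1+\beta}.
\end{equation}
This is the correct range for $\beta=1$. As far as we know, no earlier result goes beyond \eqref{linear}, and the optimal range was not known for any $0<\beta<1$. The aim of this paper is to determine it for $n\geq3$.

Let $E_k=(2^{-k}E)\cap[1,2]$, and let $N(\cdot,\delta)$ be the least number of intervals of length $\delta$ needed to cover a set. We use three notions of dimension. The Minkowski dimension $\beta_M(E)$ is the infimum of all $\beta$ such that $N(E_k,\delta)\leq C\delta^{-\beta}$ for all $k\in\mathbb Z$ and $0<\delta\le1$. The Assouad dimension $\beta_A(E)$ is defined in the same way from the inequality $N(E_k\cap I,\delta)\leq C(|I|/\delta)^\beta$, where $I$ is any interval with $\delta\leq|I|\leq1$. Finally, $\beta_H(E)$ is the Hausdorff dimension of $\overline E$. Then $\beta_H\leq\beta_M\leq\beta_A$. The three agree, for example, when $E=\bigcup_k2^k\mathcal C$ and $\mathcal C\subset[1,2]$ is a self-similar Cantor set.

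We first state the case of equal exponents.

\begin{theorem}\label{th1}
Let $n\geq3$ and $m\geq2$. Suppose that $\beta_H(E)=\beta_A(E)=\beta$, or that $n\geq5$ and $\beta_H(E)=\beta_M(E)=\beta$. Put
\[
p_c=\frac{mn(n+\beta)}{mn(n+\beta)-(n+1)\beta}.
\]
Then $S^m_E$ maps $L^{p_0}\times\dots\times L^{p_0}$ to $L^{p_0/m}$ if $p_0>p_c$, and it does not map this product to $L^{p_0/m,\infty}$ if $1\leq p_0<p_c$.
\end{theorem}

For $m=2$, $n=3$ and $\beta=\frac12$, for instance, $p_c=\frac{21}{19}$, whereas \eqref{linear} gives $\frac{10}9$.

The proof does not dominate $S^m_E$ by linear maximal functions. Instead we lift the functions $f_j$ to the paraboloid in $\R^{n+1}$ and let $H$ be the convolution of the resulting measures. The averages $S_t$ then become integrals of $H$ over hyperplanes. An $L^2$ argument and a multiscale decomposition show that $S^m_E$ can only be large if $H$ concentrates on a set that is $(1-\beta)$-dimensional at all scales. The Fourier transform of such a set is large only on an $(n+\beta)$-dimensional set, while $\widehat H$ is a product of solutions of the free Schr\"odinger equation. So the concentration is limited by the estimate with which Du and Zhang \cite{DZ} settled Carleson's problem on pointwise convergence. As with their application to distance sets, the key is that this estimate holds on arbitrary fractal sets.

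The same argument gives the whole range.

\begin{theorem}\label{th2}
Let $n\geq3$, $m\geq2$ and $1<p_j\leq\infty$. Let $\beta=\beta_M(E)$ if $n\geq5$, and $\beta=\beta_A(E)$ if $n=3,4$. Then \eqref{main} holds provided that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dfrac{n(n+\beta)}{n+1}\,\Theta>\beta$,
\item $(2n-1+\beta)\,\Theta-(1-\beta)\,\theta_*>2\beta$.
\end{enumerate}
Conversely, let $1\le p_j\le\infty$, and suppose that \eqref{main} holds with $L^{p,\infty}$ in place of $L^p$. Then \textup{(a)} and \textup{(b)} hold with $\geq$ in place of $>$ and with $\beta=\beta_H(E)$.
\end{theorem}

If $\theta_*\leq\frac{n-1}{n+1}\Theta$, the left side of (b) is at least twice that of (a). This covers equal exponents, so Theorem \ref{th1} is a special case of Theorem \ref{th2}. For $\beta=1$ both conditions read $\Theta>1/n$, and for $\beta=0$ they impose no restriction. For $0<\beta<1$ they define a range strictly larger than \eqref{linear}. With $e_i$ the standard basis of $\R^m$, its lower boundary has the vertices
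\begin{equation}\label{vert}
v_i=\frac\beta{n-1+\beta}\,e_i,\qquad v_{ij}=\frac\beta{n(n+\beta)}\big((n-1)e_i+2e_j\big),\quad i\neq j .
\end{equation}

\begin{figure}[h]
\begin{tikzpicture}[scale=0.95]
\fill[yellow!25] (3,0)--(3.8,0)--(3.8,3.8)--(0,3.8)--(0,3)--(0.7,1.7)--(1.7,0.7)--cycle;
\draw[->] (0,0)--(4.3,0) node[right]{$\theta_1$};
\draw[->] (0,0)--(0,4.3) node[above]{$\theta_2$};
\draw[red] (3,0)--(1.7,0.7)--(0.7,1.7)--(0,3);
\draw[dashed] (3,0)--(0,3);
\node[below] at (3,0) {$v_1$}; \node[left] at (0,3) {$v_2$};
\node[below left] at (1.7,0.7) {$v_{12}$}; \node[below left] at (0.8,1.7) {$v_{21}$};
\end{tikzpicture}
\caption{The bilinear range near $p_1=p_2=1$, for $n\geq4$ and $0<\beta<1$ (not to scale). The dashed line is \eqref{linear}. For $n=3$ the points $v_{12}$ and $v_{21}$ coincide.}
\end{figure}

Conditions (a) and (b) come from two families of examples. In both, each $f_j$ lives near the product of a short arithmetic progression with a finite subset of $\R^{n-1}$. For (a) this subset is a piece of a lattice, and the construction is modelled on Bourgain's counterexample for the Schr\"odinger maximal function \cite{B16}. For (b) it is a single point for all the functions but one.

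Some cases remain open. We do not decide what happens when equality holds in (a) or (b). Our two conditions need not match when the dimensions of $E$ differ, and we do not treat $n=1,2$, where both Lemma \ref{L2} and Lemma \ref{conv} below use $n\geq3$ in an essential way.

\section*{Boundedness of the restricted maximal function}

The following result is \cite[Corollary 1.7]{DZ}. For $f$ on $\R^n$ and $\xi=(\xi',\xi_{n+1})\in\R^{n+1}$, put
\[
\mathcal Ef(\xi)=\int f(y)e^{-i(y\cdot\xi'+|y|^2\xi_{n+1})}\,dy .
\]

\begin{DZ}
Let $1\leq\alpha\leq n+1$ and $R\geq1$. Let $X\subset B(0,R)\subset\R^{n+1}$ be a union of lattice unit cubes, and suppose that every ball of radius $\rho\geq1$ contains at most $\gamma\rho^\alpha$ of them. If $f$ is supported in the unit ball, then for every $\e>0$
\begin{equation}\label{DZ}
\|\mathcal Ef\|_{L^2(X)}^2\leq C_\e\,\gamma^{\frac2{n+1}}R^{\frac\alpha{n+1}+\e}\|f\|_2^2 .
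\end{equation}
\end{DZ}

By rescaling, the unit ball may be replaced by any fixed ball.

We may replace $E$ by a countable dense subset, so that $S^m_E$ is defined and measurable on Borel functions. Conditions (a) and (b) are open in $\beta$. Increasing $\beta$ slightly if it is less than $1$, we may therefore assume that $0<\beta\leq1$ and
\begin{equation}\label{cover}
N(E_k\cap I,\delta)\lesssim\Big(\frac{|I|}\delta\Big)^\beta|I|^{-\frac{n-3}2},\qquad\delta\leq|I|\leq1,\quad k\in\mathbb Z.
\end{equation}
For $n\geq5$ this follows from the Minkowski bound, because $\frac{n-3}2\geq\beta$. Nothing else about $E$ will be used. Implicit constants may depend on $m$, $n$, $\beta$, the exponents, the constant in \eqref{cover}, and an arbitrarily small $\e>0$.

We begin with a single scale. Fix $k$ and let $\Gamma=\{t^2:t\in E_k\}\subset[1,4]$, which also satisfies \eqref{cover}. For $a=(u,v)\in\R^n\times\R$ define
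\[
\Phi_a(x)=m|x|^2-2u\cdot x+v .
\]
The lifting mentioned in the introduction is the identity
\begin{equation}\label{lift}
\sum_{j=1}^m|y^j-x|^2=\Phi_a(x),\qquad a=\sum_{j=1}^m\big(y^j,|y^j|^2\big).
\end{equation}
Below, $H$ is a finite positive measure supported in a fixed ball of $\R^{n+1}$, and $\|H\|$ is its mass. For $a$ in that ball, $x$ in a fixed bounded set and any interval $I$, polar coordinates give
\begin{equation}\label{shell}
|\{x:\Phi_a(x)\in I\}|\lesssim|I| .
\end{equation}

Let $\psi$ belong to a bounded family of Schwartz functions on $\R$ whose Fourier transforms are supported in $\{\frac12\leq|\xi|\leq2\}$. For $\lambda\geq2$ a power of two, set
\[
T_\lambda H(x,s)=\int\lambda\psi\big(\lambda(\Phi_a(x)-s)\big)\,dH(a),\qquad\mathcal T_\lambda H(x)=\sup_{s\in\Gamma}|T_\lambda H(x,s)| .
\]
The first lemma is close in spirit to the scalar product estimates for spherical shells of Heo, Nazarov and Seeger \cite{HNS}.

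\begin{lemma}\label{L2}
We have
\[
\|\mathcal T_\lambda H\|_{L^2(\R^n)}^2\lesssim\iint\big(|a-a'|+\lambda^{-1}\big)^{-1-\beta}\,dH(a)\,dH(a').
\]
\end{lemma}

\begin{proof}
Let $\Gamma^\lambda$ be the $\lambda^{-1}$-neighborhood of $\Gamma$. By the fundamental theorem of calculus,
\[
\mathcal T_\lambda H(x)^2\lesssim\lambda\int_{\Gamma^\lambda}\Big(|T_\lambda H(x,s)|^2+|\lambda^{-1}\partial_sT_\lambda H(x,s)|^2\Big)ds .
\]
The second term has the form of the first, with $\psi'$ in place of $\psi$. Fix $a=(u,v)$ and $a'=(u',v')$, and put $d=|a-a'|\lesssim1$ and
\[
K(s)=\lambda^2\int_{\R^n}\psi\big(\lambda(\Phi_a(x)-s)\big)\overline{\psi\big(\lambda(\Phi_{a'}(x)-s)\big)}\,dx .
\]
After expanding the square, it suffices to prove
\begin{equation}\label{ker}
\lambda\int_{\Gamma^\lambda}|K(s)|\,ds\lesssim(d+\lambda^{-1})^{-1-\beta}.
\end{equation}

Choose a constant $C_0$ such that $\Phi_a(x)-s\geq|x|$ whenever $|x|\geq C_0$ and $s\leq5$. Suppose first that $d\leq\lambda^{-1}$ or $|v-v'|\geq4C_0|u-u'|$. Then
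\[
1+\lambda|\Phi_a(x)-\Phi_{a'}(x)|\gtrsim1+\lambda d\qquad\text{for }|x|\leq C_0 .
\]
The rapid decay of $\psi$ and \eqref{shell} give $|K(s)|\lesssim\lambda(1+\lambda d)^{-2}$. Since $\lambda|\Gamma^\lambda|\lesssim\lambda^\beta$ and $\beta\leq1$, we obtain \eqref{ker}.

In the remaining case $d>\lambda^{-1}$ and $D:=|u-u'|\sim d$. Take coordinates $x=(x_1,\bar x)$ in which $u-u'=De_1$. Then
\[
\Phi_a(x)=g(x_1)+\varrho,\qquad\Phi_a(x)-\Phi_{a'}(x)=2D(x_*-x_1).
\]
Here $\varrho=m|\bar x-\bar u/m|^2$, the quadratic polynomial $g$ has bounded coefficients, and $x_*=(v-v')/(2D)$ is bounded. Integrating out the angular part of $\bar x$ leaves the measure $c\varrho^\kappa\,d\varrho\,dx_1$, where $\kappa=\frac{n-3}2\geq0$.

Now change variables to $\zeta=\lambda(\Phi_a-s)$ and $\zeta'=\lambda(\Phi_{a'}-s)$. The Jacobian is $2D\lambda^2$, and
\[
\varrho=s+\frac\zeta\lambda-g\Big(x_*-\frac{\zeta-\zeta'}{2\lambda D}\Big)=h\big(z+\Pi(\zeta,\zeta')\big),\qquad h=\frac1{\lambda d},\quad z=\frac{s-g(x_*)}h .
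\]
Since $\lambda^{-1}\lesssim h\leq1$, the quadratic polynomial $\Pi$ has bounded coefficients. Thus
\[
K(s)=\frac{c\,h^\kappa}{D}\,I(z),\qquad I(z)=\iint\psi(\zeta)\overline{\psi(\zeta')}\,\big(z+\Pi(\zeta,\zeta')\big)_+^\kappa\,d\zeta\,d\zeta',
\]
where $w_+^0$ denotes the indicator of $w>0$.

We claim that $|I(z)|\lesssim(1+|z|)^{-2}$. For $|z|\leq1$ this is clear. For $z<-1$ the integrand vanishes unless $|\Pi|\geq|z|$, and we use the decay of $\psi$. For $z>1$ and an integer $J\geq\kappa+2$, we have
\[
(z+\Pi)_+^\kappa=\sum_{i<J}\binom\kappa i z^{\kappa-i}\Pi^i+O\big(z^{\kappa-J}|\Pi|^J\big)
\]
for all real values of $\Pi$. The polynomial part contributes nothing, because all moments of $\psi$ vanish. This proves the claim.

By \eqref{cover}, every interval $I_h$ of length $h$ satisfies $\lambda|\Gamma^\lambda\cap I_h|\lesssim(\lambda h)^\beta h^{-\kappa}$. Summing over a partition of the line into such intervals, we get
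\[
\lambda\int_{\Gamma^\lambda}|K(s)|\,ds\lesssim d^{-1}h^\kappa(\lambda h)^\beta h^{-\kappa}=d^{-1-\beta}.\qedhere
\]
\end{proof}

We next use a non-concentration condition of the type introduced by Katz and Tao \cite{KT}. Let $r\leq1$ be a power of two and let $Z\geq1$. An \emph{$(r,Z)$-set} is a finite union $\Sigma$ of dyadic cubes of side $r$ in $\R^{n+1}$ such that every dyadic cube of side $\rho\in[r,1]$ contains at most $Z(\rho/r)^{1-\beta}$ of them. For $0<\delta\leq1$ define
\[
[H]_\delta=\sup\big\{r^{-\beta}Z^{-1/2}H(\Sigma):\ \Sigma\text{ is an $(r,Z)$-set},\ \delta/2\leq r\leq1,\ Z\geq1\big\}.
\]
Taking $r=Z=1$ shows that $\|H\|\lesssim[H]_\delta$. Let $B=[0,1]^n$.

\begin{lemma}\label{radon}
For $0<\delta\leq1$,
\[
\int_B\sup_{s\in\Gamma}\frac1\delta H\{a:|\Phi_a(x)-s|\leq\delta\}\,dx\lesssim\delta^{-\e}[H]_\delta .
\]
\end{lemma}

\begin{proof}
Majorize $\chi_{[-1,1]}$ by a nonnegative Schwartz function $\varphi$ with $\widehat\varphi$ supported in $[-1,1]$. A Littlewood--Paley decomposition writes $\delta^{-1}\varphi(\cdot/\delta)$ as a bounded function plus a sum of functions $\lambda\psi(\lambda\,\cdot)$ as above, with $2\leq\lambda\leq2/\delta$. The bounded function contributes $O(\|H\|)$. So it suffices to prove $\|\mathcal T_\lambda H\|_{L^1(B)}\lesssim\lambda^\e[H]_\delta$ for each such $\lambda$.

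We shall split $H=H_1+H_2$ into positive measures with
\begin{equation}\label{split}
\|\mathcal T_\lambda H_1\|_{L^1(B)}\lesssim\lambda^\e[H]_\delta,\qquad\|H_2\|\leq\tfrac12\|H\| .
\end{equation}
This is enough. Since $[H_2]_\delta\leq[H]_\delta$, the splitting can be repeated $\log_2\lambda$ times. The last remainder has mass at most $\|H\|/\lambda$, so $\mathcal T_\lambda$ of it is $O(\|H\|)$.

\smallskip
\noindent\textit{The splitting.}
Let $Q_\rho(a)$ be the dyadic cube of side $\rho$ that contains $a$. Discard the cubes of side $\lambda^{-1}$ with mass less than $c\lambda^{-n-1}\|H\|$. If $c$ is small, their total mass is at most $\|H\|/4$. To each remaining point $a$ attach two dyadic scales:
\begin{itemize}
\item $\rho_0\in[\lambda^{-1},1]$, the largest maximizer of $\rho^{-(1-\beta)}H(Q_\rho(a))$ over $[\lambda^{-1},1]$;
\item $r\in[\lambda^{-1},\rho_0]$, the largest maximizer of $\rho^{-(1+\beta)}H(Q_\rho(a))$ over $[\lambda^{-1},\rho_0]$.
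\end{itemize}
Attach also the powers of two $\mu_0,\mu_1$ with
\[
\mu_0\leq H(Q_{\rho_0}(a))<2\mu_0,\qquad\mu_1\leq H(Q_r(a))<2\mu_1 .
\]
The quadruple $(\rho_0,r,\mu_0,\mu_1)$ sorts the remaining points into $J\lesssim(\log\lambda)^4$ classes.

For a class $\mathcal G$, call a dyadic cube $Q$ of side $\rho_0$ \emph{good} if it meets $\mathcal G$ and $H(\mathcal G\cap Q)\geq H(Q)/(4J)$. The part of $\mathcal G$ outside the good cubes has mass at most $\|H\|/(4J)$. Let $H_2$ consist of these parts, for all classes, together with the discarded cubes. Then $\|H_2\|\leq\|H\|/2$, and $H_1=H-H_2$ is the sum of the restrictions $H|_{\mathcal G\cap Q}$ with $Q$ good.

\smallskip
\noindent\textit{The estimate for one class.}
Fix $\mathcal G$, and let $\Sigma$ be the union of the dyadic cubes of side $r$ that meet it. Each of them has mass at least $\mu_1$. By the choice of $\rho_0$, a dyadic cube of side $\rho\in[r,1]$ that meets $\mathcal G$ has mass at most $2\mu_0(\rho/\rho_0)^{1-\beta}$. Hence $\Sigma$ is an $(r,Z)$-set with
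\[
Z=2\,\frac{\mu_0}{\mu_1}\Big(\frac r{\rho_0}\Big)^{1-\beta}.
\]
The case $\rho=r$ shows that $Z\geq1$.

Let $Q$ be good, and put $H'=H|_{\mathcal G\cap Q}$. By the choice of $r$, every ball of radius $\rho\geq\lambda^{-1}$ has $H'$-measure $O(\mu_1(\rho/r)^{1+\beta})$. Since $\|H'\|\leq2\mu_0$, Lemma \ref{L2} gives
\[
\|\mathcal T_\lambda H'\|_2^2\lesssim(\log\lambda)\,\mu_0\mu_1r^{-1-\beta}.
\]
Fix $a_0\in Q$, and let $X$ be the set of $x\in B$ with $\operatorname{dist}(\Phi_{a_0}(x),\Gamma)\leq C\lambda^\e\rho_0$. By \eqref{cover} and \eqref{shell}, $|X|\lesssim\lambda^\e\rho_0^{1-\beta}$. On $B\setminus X$ the rapid decay of $\psi$ gives $\mathcal T_\lambda H'\lesssim\|H'\|$. By the Cauchy--Schwarz inequality on $X$,
\[
\|\mathcal T_\lambda H'\|_{L^1(B)}\lesssim\lambda^\e\big(\rho_0^{1-\beta}\mu_0\mu_1r^{-1-\beta}\big)^{1/2}+\|H'\|\sim\lambda^\e\mu_0\,r^{-\beta}Z^{-1/2}+\|H'\| .
\]
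As $Q$ is good, $\mu_0\leq4J\,H(\mathcal G\cap Q)$. The sum over the good cubes is therefore at most a constant times
\[
\lambda^\e J\,r^{-\beta}Z^{-1/2}H(\Sigma)+\|H\|\lesssim\lambda^\e J\,[H]_\delta .
\]
Summing over the $J$ classes and renaming $\e$ proves \eqref{split}.
\end{proof}

We now estimate $[H]_\delta$ for the measures that arise from \eqref{lift}.

\begin{lemma}\label{conv}
Let $F_1,\dots,F_m$ be subsets of a fixed ball in $\R^n$. Let $H$ be the image of Lebesgue measure on $F_1\times\dots\times F_m$ under the map $(y^1,\dots,y^m)\mapsto\sum_j(y^j,|y^j|^2)$. If $\theta$ is one of the points \eqref{vert}, then
\[
[H]_\delta\lesssim\delta^{-\e}\prod_{j=1}^m|F_j|^{1-\theta_j}.
\]
\end{lemma}

\begin{proof}
Let $P=\prod|F_j|$, which we may assume to be positive, and let $\Sigma$ be an $(r,Z)$-set. Trivially $H(\Sigma)\leq P$. We may drop the cubes of $\Sigma$ that miss the support of $H$. Let $\mathcal B$ be the set of centers of the remaining ones, and put $R=1/r$. Then $\#\mathcal B\lesssim ZR^{1-\beta}$.

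\smallskip
\noindent\textit{The point $v_1$.}
For fixed $y^2,\dots,y^m$, each cube of $\Sigma$ confines $y^1$ to a cube of side $r$. Hence
\[
H(\Sigma)\lesssim Zr^{n-1+\beta}P\,|F_1|^{-1}.
\]
Take the geometric mean of this bound and the trivial one, with weight $\frac\beta{n-1+\beta}\leq\frac12$ on the former. This gives $H(\Sigma)\lesssim Z^{1/2}r^\beta\prod|F_j|^{1-\theta_j}$ for $\theta=v_1$.

\smallskip
\noindent\textit{The point $v_{12}$.}
We shall prove that
\begin{equation}\label{key}
H(\Sigma)\lesssim R^\e Z\,r^{\frac{n(n+\beta)}{2(n-1)}}\,P\,|F_1|^{-\frac12}|F_2|^{-\frac1{n-1}}.
\end{equation}
The geometric mean with the trivial bound, now with weight $\frac{2(n-1)\beta}{n(n+\beta)}\leq\frac13$ on \eqref{key}, then gives $H(\Sigma)\lesssim R^\e Z^{1/2}r^\beta\prod|F_j|^{1-\theta_j}$ for $\theta=v_{12}$. The other points follow by symmetry.

Let $\Psi\geq0$ be a Schwartz function on $\R^{n+1}$ with $\Psi\geq1$ on $[-1,1]^{n+1}$ and $\widehat\Psi$ supported in the unit ball. Then $\chi_\Sigma\leq\sum_{b\in\mathcal B}\Psi(R(\cdot-b))$ on the support of $H$, and $\widehat H=\prod_j\mathcal E\chi_{F_j}$. Thus
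\begin{equation}\label{fourier}
H(\Sigma)\lesssim r^{n+1}\int_{B(0,R)}|W|\prod_{j=1}^m|\mathcal E\chi_{F_j}|,\qquad W(\xi)=\sum_{b\in\mathcal B}e^{ib\cdot\xi}.
\end{equation}

For $1\leq\rho\lesssim R$ and bounded coefficients $c_b$, majorizing a ball by a dilate of $\Psi$ gives
\[
\int_{B(\xi_0,\rho)}\Big|\sum_bc_be^{ib\cdot\xi}\Big|^2d\xi\lesssim\rho^{n+1}\,\#\{(b,b'):|b-b'|\leq\rho^{-1}\}\lesssim(ZR^{1-\beta})^2\rho^{n+\beta}.
\]
This applies to $W$ and to its derivatives. By Sobolev embedding on each lattice unit cube $q$,
\begin{equation}\label{sieve}
\sum_{q\subset B(\xi_0,\rho)}\sup_q|W|^2\lesssim(ZR^{1-\beta})^2\rho^{n+\beta}.
\end{equation}

For dyadic $\omega\lesssim1$, let $X_\omega$ be the union of the lattice unit cubes $q$ that meet $B(0,R)$ and satisfy
\[
\omega<\frac{\sup_q|W|}{ZR^{1-\beta}}\leq2\omega .
\]
By \eqref{sieve}, $|X_\omega|\lesssim\omega^{-2}R^{n+\beta}$, and $X_\omega$ satisfies the hypothesis of \eqref{DZ} with $\alpha=n+\beta$ and $\gamma\lesssim\omega^{-2}$. Therefore
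\[
\|\mathcal E\chi_{F_j}\|^2_{L^2(X_\omega)}\lesssim A\,|F_j|,\qquad A=\omega^{-\frac4{n+1}}R^{\frac{n+\beta}{n+1}+\e}.
\]
Also $|\mathcal E\chi_{F_j}|\leq|F_j|$. Since $n-1\geq2$, these two bounds give
\[
\|\mathcal E\chi_{F_2}\|_{L^{n-1}(X_\omega)}\lesssim A^{\frac1{n-1}}|F_2|^{1-\frac1{n-1}}.
\]
Put $\vartheta=\frac12+\frac1{n-1}=\frac{n+1}{2(n-1)}\leq1$. We apply H\"older's inequality with the first function in $L^2$, the second in $L^{n-1}$ and the others in $L^\infty$:
\begin{align*}
\int_{X_\omega}\prod_j|\mathcal E\chi_{F_j}|&\lesssim A^\vartheta|X_\omega|^{1-\vartheta}P\,|F_1|^{-\frac12}|F_2|^{-\frac1{n-1}}\\
&\lesssim\omega^{-1}R^{n+\beta-\frac{n(n+\beta)}{2(n-1)}+\e}P\,|F_1|^{-\frac12}|F_2|^{-\frac1{n-1}}.
\end{align*}
On $X_\omega$ we have $r^{n+1}|W|\lesssim\omega ZR^{-n-\beta}$. The powers of $\omega$ cancel, so each $X_\omega$ contributes to \eqref{fourier} at most a constant times the right side of \eqref{key}.

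There are $O(\log2R)$ values $\omega\geq R^{-n-1}$. The rest of $B(0,R)$ contributes $O(ZR^{-n}P)$, which is acceptable because $\frac{n(n+\beta)}{2(n-1)}\leq n$ and $|F_j|\lesssim1$. This proves \eqref{key}.
\end{proof}

Fix a smooth function $\phi\geq0$ of integral one, supported in the unit ball of $\R^n$, and write $\phi_\delta=\delta^{-n}\phi(\cdot/\delta)$. For a cube $Q$, let $7Q$ be the concentric cube with seven times the side.

\begin{lemma}\label{local}
Suppose that $\theta\in[0,1]^m$ satisfies \textup{(a)} and \textup{(b)}. For $F_j\subset7B$ and $0<\delta\leq\delta_0(m,n)$,
\[
\int_B\sup_{t\in E_k}S_t(\chi_{F_1}*\phi_\delta,\dots,\chi_{F_m}*\phi_\delta)\,dx\lesssim\delta^{-\e}\prod_{j=1}^m|F_j|^{1-\theta_j}.
\]
\end{lemma}

\begin{proof}
For $1\leq t\leq2$, the convolution of the normalized measure on $t\,\S^{mn-1}$ with $\phi_\delta\otimes\dots\otimes\phi_\delta$ is $O(\delta^{-1})$, and it is supported where $\big||y|^2-t^2\big|\leq C\delta$. So \eqref{lift} and Lemmas \ref{radon} and \ref{conv} prove the estimate at each of the points \eqref{vert}. Geometric means extend it to their convex hull. Since $|F_j|\lesssim1$, it remains true when the $\theta_j$ are increased. It is thus enough to show that $\theta$ is a nonnegative combination of the points \eqref{vert} whose coefficients have sum at least one.

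Because $\frac{n-1}{n+1}\geq\frac12$, the cone $\{\theta\geq0:\theta_*\leq\frac{n-1}{n+1}\Theta\}$ is generated by the $v_{ij}$. The left side of (a) is linear and equals $\beta$ at each $v_{ij}$. So (a) gives the claim in this cone.

Otherwise $\theta_*=\theta_i>\frac{n-1}{n+1}\Theta$ for some $i$, and $\theta$ lies in the cone generated by $v_i$ and the $v_{ij}$, $j\neq i$. The linear form $(2n-1+\beta)\Theta-(1-\beta)\theta_i$ equals $2\beta$ at each of these generators. So (b) gives the claim.
\end{proof}

It remains to sum over the scales. We use a Calder\'on--Zygmund decomposition with a logarithmic loss, in a way familiar from the theory of lacunary maximal functions.

\begin{proof}[Proof of Theorem \ref{th2}, boundedness part]
If $\Theta>1/n$, then \eqref{main} holds for the full operator \cite{JL,D}. As $n\geq3$, it suffices to consider the open set of all $\theta$ with $\theta_j>0$ and $\Theta<\frac12$ that satisfy (a) and (b). We prove restricted weak type at every point of this set. The multilinear Marcinkiewicz theorem \cite{GLLZ} then gives \eqref{main} throughout the set. Note that $1<p_j<2$.

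Let $f_j=\chi_{F_j}$ with $0<|F_j|<\infty$, and let $0<\tau\leq\frac12$. Put
\[
V=\tau^{-p}\prod_j|F_j|^{p/p_j},\qquad\alpha_j=\frac{|F_j|}V,\qquad\text{so that}\quad\prod_j\alpha_j^{1/p_j}=\tau .
\]
Since $S^m_E(f_1,\dots,f_m)\leq1$, it is enough to show that
\begin{equation}\label{goal}
|\{S^m_E(f_1,\dots,f_m)>C\tau\}|\lesssim V .
\end{equation}

Each $y^j$ has a bounded density with respect to Lebesgue measure under $\sigma$. Hence $S^m_E(f_1,\dots,f_m)\lesssim Mf_j$, where $M$ is the Hardy--Littlewood maximal operator. This proves \eqref{goal} if some $\alpha_j\leq\tau$. We may thus assume that all $\alpha_j>\tau$, and then all $\alpha_j\leq\tau^{-2m}$. Set $\delta=\delta_0\tau^{2m+2}$ and $f_{j,k}=f_j*\phi_{2^k\delta}$.

\smallskip
\noindent\textit{Step 1: smoothing.}
Let $t\in[2^k,2^{k+1}]$. Write $S_t(f_1,\dots,f_m)-S_t(f_{1,k},\dots,f_{m,k})$ as a telescoping sum. In each term one entry is $g_{j,k}=f_j-f_{j,k}$, and the others are bounded by one. Given the other variables, $y^j$ is uniformly distributed on a sphere of radius $\rho$, and $\rho$ has density $O(\rho^{n-1})$. So the term is at most a constant times
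\[
\int_0^1|A_{t\rho}g_{j,k}|\,\rho^{n-1}d\rho\lesssim\Big(\int_0^2|A_{2^ks}g_{j,k}|^2s^{n-1}ds\Big)^{1/2}=:U_{j,k}.
\]
By Plancherel's theorem and the Fourier decay of spherical measure,
\[
\sum_k\|U_{j,k}\|_2^2\lesssim\int\sum_k\min(1,2^k\delta|\xi|)^2\min\big(1,(2^k|\xi|)^{-2}\big)|\widehat{f_j}(\xi)|^2d\xi\lesssim\delta|F_j| .
\]
Thus the set where $\sup_kU_{j,k}>\tau$ has measure $O(\tau^{-2}\delta\alpha_jV)=O(V)$. It now suffices to prove \eqref{goal} for
\[
\sup_k\sup_{t\in2^kE_k}S_t(f_{1,k},\dots,f_{m,k}).
\]

\smallskip
\noindent\textit{Step 2: decomposition.}
If $\alpha_j<1$, let $\mathcal Q_j$ be the family of maximal dyadic cubes in which $F_j$ has density greater than $\alpha_j$. These cubes cover almost all of $F_j$, and in each of them the density is at most $2^n\alpha_j$. If $\alpha_j\geq1$, let $\mathcal Q_j$ be empty. The set
\[
\Omega=\bigcup_j\Big(\{Mf_j>\alpha_j\}\cup\bigcup_{Q\in\mathcal Q_j}7Q\Big)
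\]
has measure $O(V)$. Let $F_{j,k}$ be the part of $F_j$ lying in cubes of $\mathcal Q_j$ with side in $[2^k\delta,2^k]$. Then
\begin{equation}\label{overlap}
\sum_k|F_{j,k}|\lesssim\log(1/\delta)\,|F_j| .
\end{equation}
Put $a_j=\min(\alpha_j,1)$. For $x\notin\Omega$ we have, on the ball $B(x,2^{k+1})$,
\[
f_{j,k}\leq Ca_j+\chi_{F_{j,k}}*\phi_{2^k\delta}.
\]
Indeed, the cubes of side greater than $2^k$ do not meet $B(x,3\cdot2^k)$, and those of side less than $2^k\delta$ contribute $O(\alpha_j)$.

Insert these bounds and expand. The terms are indexed by the set $J$ of those $j$ for which the second summand is chosen. If $J$ is empty, the term is $O(\prod a_j)$. The same holds if $J=\{j\}$, because then the term vanishes unless $\alpha_j<1$, and $Mf_j(x)\leq\alpha_j$. Since $\prod a_j\leq\prod a_j^{1/p_j}\leq\tau$, these terms are $O(\tau)$ outside $\Omega$.

\smallskip
\noindent\textit{Step 3: the terms with $\#J\geq2$.}
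Choose $\eta>0$ so small that the exponents $\tilde p_j=p_j/(1+\eta)$ are greater than one and still satisfy (a) and (b). Let $Q$ be a dyadic cube of side $2^k$ that is not contained in $\Omega$, and put
\[
d_j(Q)=\frac{|F_{j,k}\cap7Q|}{|Q|}\lesssim\alpha_j .
\]
If $\alpha_j\geq1$ for some $j\in J$, the term vanishes, so assume that this is not so. Rescale $Q$ to $B$ and apply Lemma \ref{local} with the exponents $\tilde p_j$, using the sets $F_{j,k}\cap7Q$ for $j\in J$ and $7Q$ for $j\notin J$. The integral over $Q$ of the supremum over $t\in2^kE_k$ of our term is at most a constant times
\begin{align*}
\delta^{-\e}|Q|\prod_{j\notin J}a_j\prod_{j\in J}d_j(Q)^{1/\tilde p_j}
&\leq\delta^{-\e}\tau^{1+\eta}|Q|\prod_{j\in J}\Big(\frac{d_j(Q)}{\alpha_j}\Big)^{1/\tilde p_j}\\
&\lesssim\delta^{-\e}\tau^{1+\eta}\sum_{j\in J}\frac{|F_{j,k}\cap7Q|}{\alpha_j}.
\end{align*}
The last step uses $\sum_{j\in J}1/\tilde p_j\geq1$. By \eqref{overlap}, the sum over all such $Q$ and all $k$ is
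\[
O\big(\delta^{-\e}\log(1/\delta)\,\tau^{1+\eta}V\big).
\]
This is $O(\tau V)$ when $\e$ is small, since $\delta\sim\tau^{2m+2}$. Chebyshev's inequality on $\R^n\setminus\Omega$ completes the proof of \eqref{goal}.
\end{proof}

\section*{Counterexamples}

\begin{proof}[Proof of Theorem \ref{th2}, counterexample part]
There is nothing to prove if $\beta_H(E)=0$. Otherwise it suffices to obtain the two inequalities for every $0<\beta<\beta_H(E)$. After a dilation of $E$, Frostman's lemma provides a probability measure $\nu$ on $[1,4]$, supported in the closure of $\{t^2:t\in E\}$, with $\nu(I)\lesssim|I|^\beta$ for all intervals $I$.

For a large integer $q$, put
\[
L=q^{n+1},\qquad\ell=L^{-\frac1{1-\beta}},\qquad\delta=\ell^2,\qquad\text{so that}\quad L^2=\delta^{-(1-\beta)} .
\]
Define
\[
G_j=\{i\ell/L:0\leq i<L\}\times\Lambda_j\subset\R\times\R^{n-1},
\]
where $i$ is an integer and the sets $\Lambda_j$ are chosen in one of two ways:
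\begin{enumerate}[label=(\Alph*)]
\item $\Lambda_j=q^{-1}\{0,\dots,q-1\}^{n-1}$ for all $j$;
\item $\Lambda_1=\{(i/L,0,\dots,0):0\leq i<L\}$, and $\Lambda_j=\{0\}$ for $j\geq2$.
\end{enumerate}
The sets $G_j$ are $\delta$-separated. Let $G=\prod\#G_j$. Writing $y=(y_1,\bar y)$, associate with a tuple in $G_1\times\dots\times G_m$ the point
\[
a=\Big(\sum_jy^j,\ \sum_j|\bar y^j|^2\Big)\in\R^{n+1}.
\]
Since $\ell^2=\delta$, it differs from the point in \eqref{lift} by $O(\delta)$. Let $\mathcal A_0$ be the set of these points, and let $\mu(a)$ be the number of tuples that produce $a$.

\smallskip
\noindent\textit{Counting.}
We claim that
\begin{equation}\label{count}
\#\big(\mathcal A_0\cap B(a,\rho)\big)\lesssim(\rho/\delta)^{1-\beta}\quad(\rho\geq\delta),\qquad\mu(a)\lesssim\delta^{-\e}\,G/L^2 .
\end{equation}

For the first bound we may take $\rho\lesssim1$. The first coordinate of a point of $\mathcal A_0$ lies in a progression of $O(L)$ terms with step $\ell/L$. In a ball of radius $\rho$, the other $n$ coordinates take $O(1+L\rho)$ values. This is clear in case (B). In case (A) they lie in $q^{-1}\mathbb Z^{n-1}\times q^{-2}\mathbb Z$, and $(1+q\rho)^{n-1}(1+q^2\rho)\lesssim1+L\rho$. So the ball contains $O(1+\rho L/\ell)$ points of $\mathcal A_0$ if $\rho\leq\ell$, and $O(L(1+L\rho))$ points if $\rho\geq\ell$. Both numbers are $O((\rho/\delta)^{1-\beta})$.

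For the second bound, the first coordinates of the $y^j$ can be chosen in at most $L^{m-1}$ ways, which settles case (B). In case (A) we must also count the integer solutions $k^j\in[0,q)^{n-1}$ of
\[
\sum_jk^j=\text{const},\qquad\sum_j|k^j|^2=\text{const}.
\]
Eliminate $k^m$ using the first equation, and fix all remaining unknowns except two coordinates $b,b'$ of $k^1$. The second equation becomes $(2b-c)^2+(2b'-c')^2=w$, with integers $c,c'$ and $w=O(q^2)$. It has $O(q^\e)$ solutions by the divisor bound. The total is
\[
O\big(q^{(m-1)(n-1)-2+\e}\big)=O\big(q^{m(n-1)+\e}/L\big),
\]
and \eqref{count} follows.

In particular $\#\mathcal A_0\lesssim L^2$. Let $\mathcal A$ be the set of $a\in\mathcal A_0$ with $\mu(a)\geq G/(2\#\mathcal A_0)$. These points account for at least half of all tuples. Hence
\begin{equation}\label{popular}
\#\mathcal A\gtrsim\delta^\e L^2,\qquad\mu(a)\gtrsim G/L^2\quad\text{for }a\in\mathcal A .
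\end{equation}

\smallskip
\noindent\textit{Many centers see a point of $\mathcal A$.}
We use a second moment argument in the manner of Kaufman \cite{K}. Let $z\in[c_0,2c_0]$, where $c_0$ is a small constant. For $a=(u,v)$ write $a_z=(zu,z^2v)$, and define
\[
Y_{a,z}(x)=\frac1\delta\,\nu\{s:|\Phi_{a_z}(x)-s|\leq\delta\},\qquad Y_z=\sum_{a\in\mathcal A}Y_{a,z}.
\]
For small $c_0$ we have $|\min\Phi_{a_z}|\leq\frac12$. So these functions are supported in a fixed ball, and $\int Y_z\sim\#\mathcal A$.

Take $a=(u,v)$ and $a'=(u',v')$ in $\mathcal A$, and put $\rho=\delta+|u-u'|$. For $s,s'\in[1,4]$, consider the set
\[
\{x:|\Phi_{a_z}(x)-s|\leq\delta,\ |\Phi_{a'_z}(x)-s'|\leq\delta\}.
\]
Subtracting the two conditions shows that it is empty unless $|s-s'-z^2(v-v')|\leq C\rho$. Its measure is $O(\delta^2/\rho)$. If $|u-u'|\leq\delta$, this follows from \eqref{shell}. Otherwise the coordinate of $x$ in the direction of $u-u'$ is confined to an interval of length $O(\delta/\rho)$, and the other $n-1\geq2$ coordinates are then confined to an annulus of measure $O(\delta)$. Therefore
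\[
\int Y_{a,z}Y_{a',z}\,dx\lesssim\frac1\rho\,(\nu\times\nu)\{(s,s'):|s-s'-z^2(v-v')|\leq C\rho\}.
\]

If $|v-v'|\leq\rho$, the right side is $O(\rho^{\beta-1})$. If $|v-v'|>\rho$, we integrate in $z$ first. For fixed $s,s'$, the admissible $z$ form a set of measure $O(\rho/|v-v'|)$, which is empty unless $|s-s'|\lesssim|v-v'|$. In both cases,
\[
\int_{c_0}^{2c_0}\!\!\int Y_{a,z}Y_{a',z}\,dx\,dz\lesssim(\delta+|a-a'|)^{\beta-1}.
\]
Sum over $a,a'$ using \eqref{count}. We find a value of $z$ with $\int Y_z^2\lesssim\#\mathcal A\cdot L^2\log(1/\delta)$. For this $z$, the Cauchy--Schwarz inequality and \eqref{popular} show that the set $X=\{Y_z>0\}$ satisfies
\[
|X|\geq\frac{(\int Y_z)^2}{\int Y_z^2}\gtrsim\delta^{2\e}.
\]

\smallskip
\noindent\textit{The test functions.}
Let $0\leq f_j\leq1$ be smooth, equal to one on the $C_1\delta$-neighborhood of $zG_j$, and supported in its $2C_1\delta$-neighborhood, where $C_1$ is a large constant. If $x\in X$, there are $a\in\mathcal A$ and $t\in E$ with $|\Phi_{a_z}(x)-t^2|\leq2\delta$. By \eqref{lift}, the sphere in $\R^{mn}$ with center $(x,\dots,x)$ and radius $t$ passes within $O(\delta)$ of $\mu(a)$ points of $zG_1\times\dots\times zG_m$. These points are $c_0\delta$-separated, so by \eqref{popular}
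\[
S^m_E(f_1,\dots,f_m)(x)\gtrsim\delta^{mn-1}\frac G{L^2}=\delta^{-\beta}\prod_j(\delta^n\#G_j),\qquad x\in X .
\]
On the other hand, $\|f_j\|_{p_j}\lesssim(\delta^n\#G_j)^{1/p_j}$. The weak type inequality therefore forces
\begin{equation}\label{nec}
\prod_j(\delta^n\#G_j)^{\theta_j}\lesssim\delta^{\beta-\e}\qquad\text{for every }\e>0 .
\end{equation}

\smallskip
\noindent\textit{Condition \textup{(a)}.}
In case (A), $\#G_j=Lq^{n-1}=\delta^{-(1-\beta)n/(n+1)}$, so $\delta^n\#G_j=\delta^{n(n+\beta)/(n+1)}$. Letting $q\to\infty$ in \eqref{nec} gives
\[
\frac{n(n+\beta)}{n+1}\,\Theta\geq\beta .
\]

\smallskip
\noindent\textit{Condition \textup{(b)}.}
By symmetry we may assume that $\theta_*=\theta_1$. In case (B), $\#G_1=\delta^{-(1-\beta)}$ and $\#G_j=\delta^{-(1-\beta)/2}$ for $j\geq2$. Now \eqref{nec} gives
\[
n\Theta-\frac{1-\beta}2\,(\Theta+\theta_*)\geq\beta,
\]
which is (b) with $\geq$ in place of $>$.
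\end{proof}

\begin{thebibliography}{99}

\bibitem{Bor} T. Borges, \emph{Survey on bilinear spherical averages and associated maximal operators}, J. Geom. Anal. 36 (2026), Paper No. 94.

\bibitem{BF} T. Borges and B. Foster, \emph{Bounds for lacunary bilinear spherical and triangle maximal functions}, J. Fourier Anal. Appl. 30 (2024), Paper No. 55.

\bibitem{BFO} T. Borges, B. Foster and Y. Ou, \emph{Sobolev smoothing estimates for bilinear maximal operators with fractal dilation sets}, arXiv:2311.17288.

\bibitem{B86} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. 47 (1986), 69--85.

\bibitem{B16} J. Bourgain, \emph{A note on the Schr\"odinger maximal function}, J. Anal. Math. 130 (2016), 393--396.

\bibitem{CSS} S. S. Choudhary, C.-Y. Shen and S. Shrivastava, \emph{Bilinear spherical maximal function with fractal dilations}, arXiv:2510.03094.

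\bibitem{CZ} M. Christ and Z. Zhou, \emph{A class of singular bilinear maximal functions}, J. Funct. Anal. 287 (2024), 110572.

\bibitem{D} G. Dosidis, \emph{Multilinear spherical maximal function}, Proc. Amer. Math. Soc. 149 (2021), 1471--1480.

\bibitem{DR} G. Dosidis and J. P. G. Ramos, \emph{The multilinear spherical maximal function in one dimension}, arXiv preprint (2022).

\bibitem{DZ} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. (2) 189 (2019), 837--861.

\bibitem{GGIPS} D. Geba, A. Greenleaf, A. Iosevich, E. Palsson and E. Sawyer, \emph{Restricted convolution inequalities, multilinear operators and applications}, Math. Res. Lett. 20 (2013), 675--694.

\bibitem{GLLZ} L. Grafakos, L. Liu, S. Lu and F. Zhao, \emph{The multilinear Marcinkiewicz interpolation theorem revisited: the behavior of the constant}, J. Funct. Anal. 262 (2012), 2289--2313.

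\bibitem{HNS} Y. Heo, F. Nazarov and A. Seeger, \emph{Radial Fourier multipliers in high dimensions}, Acta Math. 206 (2011), 55--92.

\bibitem{JL} E. Jeong and S. Lee, \emph{Maximal estimates for the bilinear spherical averages and the bilinear Bochner--Riesz operators}, J. Funct. Anal. 279 (2020), 108629.

\bibitem{KT} N. H. Katz and T. Tao, \emph{Some connections between Falconer's distance set conjecture and sets of Furstenburg type}, New York J. Math. 7 (2001), 149--187.

\bibitem{K} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika 15 (1968), 153--155.

\bibitem{SWW} A. Seeger, S. Wainger and J. Wright, \emph{Pointwise convergence of spherical means}, Math. Proc. Cambridge Philos. Soc. 118 (1995), 115--124.

\bibitem{S} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. 73 (1976), 2174--2175.

\end{thebibliography}

\end{document}
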